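# A short proof of the time-varying one-component regularity criterion for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang proved that a strong solution of the three-dimensional Navier–Stokes equations cannot blow up at a finite time $T$ if $u\cdot\beta\in L^2(0,T;\dot H^{3/2})$ for some piecewise $H^1$ unit vector $\beta(t)$. We give an elementary proof, based on one differential inequality for $e+\|\nabla_hu\|_2^2+\|\nabla u\|_2$, where $\nabla_h$ is the gradient in the plane orthogonal to $\beta(t)$. The proof uses no Littlewood–Paley theory, vorticity equation, pressure estimate or moving frame. It also weakens the hypothesis $\beta'\in L^2$ to $\beta'\in L^{4/3}$.

## 1. Introduction

Consider the Navier–Stokes equations on $\mathbb R^3$,
$$
\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=0,\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0, \tag{NS}
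$$
with divergence-free $u_0\in H^1(\mathbb R^3)$. Let $u\in C([0,T^*);H^1)\cap L^2_{\rm loc}([0,T^*);H^2)$ be the maximal strong solution. We write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm and $C$ for absolute constants. Fourier transforms are unitary, and $\|w\|_{\dot H^s}=\||\xi|^s\hat w\|_2$.

**Theorem.** *Suppose that $T^*<\infty$, and let $0<t_0<T^*$. Let $\beta:[t_0,T^*)\to\mathbb S^2$ be absolutely continuous, with $\beta'\in L^{4/3}(t_0,T^*)$. Then*
$$
\int_{t_0}^{T^*}\|u(t)\cdot\beta(t)\|_{\dot H^{3/2}}^2\,dt=\infty .
$$

This contains the main theorem of Liu and Zhang.

**Corollary** ([LZ, Theorem 1.1]). *Suppose that $T^*<\infty$. Let $\beta:[0,T^*)\to\mathbb S^2$ be piecewise $H^1$, that is, $\beta\in H^1(T_{i-1},T_i)$ on each interval of a partition $0=T_0<\dots<T_n=T^*$. Then*
$$
\int_0^{T^*}\|u(t)\cdot\beta(t)\|_{\dot H^{3/2}}^2\,dt=\infty .
$$

*Proof.* Apply the Theorem with any $t_0\in(T_{n-1},T^*)$, using $L^2(t_0,T^*)\subset L^{4/3}(t_0,T^*)$. ∎

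### Previous results

For a constant direction $\beta$, the scaling-invariant criterion $u\cdot\beta\in L^p_t\dot H^{1/2+2/p}$ was proved by Chemin and Zhang [CZ] for $4<p<6$, by Chemin, Zhang and Zhang [CZZ] for $4<p<\infty$, and by Han, Lei, Li and Zhao [HLLZ] for $2\le p<\infty$. These works impose integrability conditions on the initial vorticity. Still for constant $\beta$, the Sobolev space was recently enlarged to $\dot B^{1/2+2/p}_{2,\infty}$ by Luo, Yin and Zheng [LYZ] for $2<p<\infty$, and by Guo, Xiong and Zhao [GXZ] for $p=2$.

Time-dependent directions were introduced by Liu and Zhang [LZ]. Guo [G] extended their theorem to the MHD equations. Setting the magnetic field to zero in [G] gives a second proof of the Corollary, in which a logarithmic Gronwall inequality replaces the iteration argument of [LZ].

All these proofs estimate a coupled system for $\beta\cdot\operatorname{curl}u$ and derivatives of $u\cdot\beta$. They estimate the pressure and recover the other velocity components by the planar Biot–Savart law. The proofs in [LZ] and [G] also require a moving orthonormal frame and product laws in anisotropic Besov spaces, with the constants tracked near an endpoint. The argument of [GXZ] handles one difficult term by a trace inequality, which we also use. It works with an $L^q$ norm of the vorticity component, $q<2$, and an anisotropic Sobolev norm of negative order, and it relies on the estimate of [HLLZ] for the latter.

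### What is new

The main contribution is the proof, which consists of one elementary lemma and the usual $H^1$ energy identity. It rests on two observations.

1. The plain horizontal energy $\|\nabla_hu\|_2^2$ can be estimated under the critical hypothesis with the loss of only a logarithm. The pressure does not enter this estimate, and no frame is needed to define this energy.
2. Adding the *first* power of $\|\nabla u\|_2$ to this energy gives a quantity $Y$ that satisfies a closed inequality $Y'\le a(t)\,Y\log Y$ with $a\in L^1$.

The weaker hypothesis on $\beta'$ comes at no extra cost. It admits, for example, $\beta=(\cos\theta,\sin\theta,0)$ with $\theta=\sqrt{T^*-t}$, which is not piecewise $H^1$. We do not address the Besov refinements, the range $p>2$, or the question in [LZ] about directions with no time regularity.

Several ingredients are known. Testing (NS) with the horizontal Laplacian, and the cancellation in Step 3 below, come from the work on non-critical criteria by Kukavica and Ziane [KZ], Cao and Titi [CT], and Zhou and Pokorný [ZP]. The trace inequality (3) is classical and was applied to this problem in [GXZ]. Plane-by-plane product estimates also appear in [G]. The frequency splitting in the Lemma is that of Brezis and Gallouet [BG]. A logarithmic Gronwall argument was used for $p=2$ already in [HLLZ].

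### Standard facts

We use the following facts from the classical theory of strong solutions [L, RRS].

* **(a)** For every $k$, $u\in C^1((0,T^*);H^k)$ and $\nabla P\in C((0,T^*);H^k)$.
* **(b)** For $t<T^*$, $\ \|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds=\|u_0\|_2^2$.
* **(c)** If $T^*<\infty$, then $\|\nabla u(t)\|_2\to\infty$ as $t\uparrow T^*$.

We also use the Sobolev inequalities
$$
\|g\|_6\le C\|\nabla g\|_2,\qquad \|\nabla w\|_3\le C\|w\|_{\dot H^{3/2}}. \tag{1}
$$

## 2. A trilinear inequality

In this section $x=(y,z)\in\mathbb R^2\times\mathbb R$, the dual variable is $\xi=(\eta,\zeta)$, and $\nabla_h=\nabla_y$. We write $\tilde f(\eta,z)$ for the Fourier transform of $f$ in $y$ alone.

**Lemma.** *Let $w\in H^2(\mathbb R^3)$, and let $f,g\in H^1(\mathbb R^3)$ be scalar or vector valued. For every $R\ge e$,*
$$
\int_{\mathbb R^3}|\nabla_hw|\,|f|\,|g|\,dx\le C\|w\|_{\dot H^{3/2}}\Big(\sqrt{\log R}\;\|\nabla_hf\|_2\|g\|_2+R^{-1}\|f\|_2\|\nabla g\|_2\Big). \tag{2}
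$$

*Proof.* Since $\int_{\mathbb R}(|\eta|^2+\zeta^2)^{-3/2}d\zeta=2|\eta|^{-2}$, Fourier inversion in $z$ and the Cauchy–Schwarz inequality give
$$
|\eta|^2|\tilde w(\eta,z)|^2\le\frac{|\eta|^2}{2\pi}\Big(\int_{\mathbb R}|\hat w(\eta,\zeta)|\,d\zeta\Big)^2\le\frac1\pi\int_{\mathbb R}|\xi|^3|\hat w(\eta,\zeta)|^2\,d\zeta .
$$
Integrating in $\eta$, we obtain the trace inequality
$$
\sup_z\|\nabla_hw(\cdot,z)\|_{L^2(\mathbb R^2)}\le\|w\|_{\dot H^{3/2}}. \tag{3}
$$

We may assume $f\neq0$, so that $\lambda=\|\nabla_hf\|_2/\|f\|_2>0$. Write $f=f_1+f_2$, where $\tilde f_1=\mathbf 1_{\{|\eta|\le R\lambda\}}\tilde f$.

*Low frequencies.* By Fourier inversion in $y$ and Cauchy–Schwarz,
$$
\|f_1(\cdot,z)\|_{L^\infty(\mathbb R^2)}^2\le\int_{|\eta|\le R\lambda}\frac{d\eta}{\lambda^2+|\eta|^2}\;\int_{\mathbb R^2}(\lambda^2+|\eta|^2)|\tilde f(\eta,z)|^2\,d\eta .
$$
The first factor equals $\pi\log(1+R^2)\le C\log R$. The integral of the second factor over $z$ equals $\lambda^2\|f\|_2^2+\|\nabla_hf\|_2^2=2\|\nabla_hf\|_2^2$. Apply Hölder's inequality on each plane, then (3) and Cauchy–Schwarz in $z$:
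$$
\begin{aligned}
\int|\nabla_hw||f_1||g|\,dx
&\le\int_{\mathbb R}\|\nabla_hw(\cdot,z)\|_{L^2(\mathbb R^2)}\|f_1(\cdot,z)\|_{L^\infty(\mathbb R^2)}\|g(\cdot,z)\|_{L^2(\mathbb R^2)}\,dz\\
&\le C\|w\|_{\dot H^{3/2}}\sqrt{\log R}\;\|\nabla_hf\|_2\|g\|_2 .
\end{aligned}
$$

*High frequencies.* By Plancherel's theorem, $\|f_2\|_2\le(R\lambda)^{-1}\|\nabla_hf\|_2=R^{-1}\|f\|_2$. Hence, by (1),
$$
\int|\nabla_hw||f_2||g|\,dx\le\|\nabla w\|_3\|f_2\|_2\|g\|_6\le C\|w\|_{\dot H^{3/2}}\,R^{-1}\|f\|_2\|\nabla g\|_2 .
$$
Adding the two bounds proves (2). ∎

## 3. Proof of the Theorem

For $t\in[t_0,T^*)$, let $w=u\cdot\beta$ and $\nabla_h=\nabla-\beta(\beta\cdot\nabla)$. Set
$$
m=\|w\|_{\dot H^{3/2}},\qquad X=\|\nabla_hu\|_2,\qquad Z=\|\nabla u\|_2,\qquad D=\|\nabla\nabla_hu\|_2,
$$
and
$$
Y=e+X^2+Z .
$$
We have $Z>0$. Indeed, if $Z(t)=0$ then $u(t)=0$, so $u$ vanishes at all later times by (b), contrary to (c). Moreover,
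$$
X^2=\|\nabla u\|_2^2-\|(\beta\cdot\nabla)u\|_2^2 . \tag{4}
$$
By (a), the functions $X^2$, $Z$ and $Y$ are therefore locally absolutely continuous on $[t_0,T^*)$. We shall prove that, almost everywhere,
$$
Y'\le C\big(m^2+Z^2+|\beta'|^{4/3}\big)\,Y\log Y. \tag{5}
$$

Fix a time $t$ at which $\beta$ is differentiable. The equations and all the scalar quantities above are unchanged by a constant rotation of the coordinates. So we may assume that $\beta(t)=(0,0,1)$ at this one time. At time $t$ we then have $w=u_3$ and $\nabla_h=(\partial_1,\partial_2,0)$.

**Step 1. The energy identity.** For $k=1,2,3$, multiply (NS) by $-\partial_k^2u$ and integrate by parts, as (a) allows. Since $\operatorname{div}u=0$, the pressure term and $\int(u\cdot\nabla)\partial_ku\cdot\partial_ku\,dx$ vanish. Thus
$$
\int\partial_ku\cdot\partial_k\partial_tu\,dx+\|\nabla\partial_ku\|_2^2=-\int Q_k\,dx,\qquad Q_k=\sum_{i,j=1}^3\partial_ku_j\,\partial_ju_i\,\partial_ku_i . \tag{6}
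$$

**Step 2. The full gradient.** Every term of every $Q_k$ has a factor bounded by $C|\nabla_hu|$. This is clear if $k\le2$ or $j\le2$. If $j=k=3$, the first factor is $\partial_3u_3=-\partial_1u_1-\partial_2u_2$.

By interpolation and (1), $\|\nabla_hu\|_3^2\le\|\nabla_hu\|_2\|\nabla_hu\|_6\le CXD$. Summing (6) over $k=1,2,3$, and using (1) and Young's inequality, we get
$$
ZZ'+\|\nabla^2u\|_2^2\le C\|\nabla_hu\|_3\|\nabla u\|_2\|\nabla u\|_6\le\|\nabla^2u\|_2^2+CXDZ^2 .
$$
Dividing by $Z$ gives
$$
Z'\le CXZD. \tag{7}
$$

**Step 3. The horizontal gradient.** Differentiate (4) in time and use (6) for $k=1,2$:
$$
\tfrac12(X^2)'+D^2=-\int(Q_1+Q_2)\,dx-\int\partial_3u\cdot(\beta'\cdot\nabla)u\,dx . \tag{8}
$$
Since $|\beta|\equiv1$, the vector $\beta'(t)$ is orthogonal to $\beta(t)$. Hence $|(\beta'\cdot\nabla)u|\le|\beta'||\nabla_hu|$, and the last integral is at most $|\beta'|XZ$ in absolute value.

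We sort the terms $\partial_ku_j\,\partial_ju_i\,\partial_ku_i$ of $Q_1+Q_2$ into three groups.

* The terms with $j=3$ are each bounded by $|\nabla_hw||\partial_3u||\nabla_hu|$.
* The terms with $j\le2$ and $i=3$ are each bounded by $|\nabla w||\nabla_hu|^2$.
* The terms with $i,j\le2$ add up to $\sum_{k,i\le2}(B^2)_{ki}B_{ki}$, where $B$ is the $2\times2$ matrix with entries $B_{kj}=\partial_ku_j$. By the Cayley–Hamilton identity $B^2=(\operatorname{tr}B)B-(\det B)I$, this sum equals $(\operatorname{tr}B)(|B|^2-\det B)$, where $|B|^2=\sum B_{ki}^2$. Since $\operatorname{tr}B=-\partial_3w$, it is bounded by $C|\nabla w||\nabla_hu|^2$.

Therefore
$$
|Q_1+Q_2|\le C|\nabla w||\nabla_hu|^2+C|\nabla_hw||\partial_3u||\nabla_hu| .
$$
For the first term, (1) gives
$$
\int|\nabla w||\nabla_hu|^2\,dx\le\|\nabla w\|_3\|\nabla_hu\|_2\|\nabla_hu\|_6\le CmXD .
$$
For the second, apply the Lemma with $f=\partial_3u$, $g=\nabla_hu$ and $R=Y$. Since $\|\nabla_hf\|_2\le D$ and $\|f\|_2\le Z\le Y$,
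$$
\int|\nabla_hw||\partial_3u||\nabla_hu|\,dx\le CmD\big(X\sqrt{\log Y}+1\big).
$$
As $X\le\sqrt Y$ and $Y\ge e$, identity (8) now yields
$$
(X^2)'+2D^2\le CmD\sqrt{Y\log Y}+2|\beta'|XZ. \tag{9}
$$

**Step 4. Conclusion.** Add (7) and (9), using $X\le\sqrt{Y\log Y}$:
$$
Y'+2D^2\le C(m+Z)D\sqrt{Y\log Y}+2|\beta'|XZ .
$$
By Young's inequality, the first term on the right is at most $2D^2+C(m^2+Z^2)Y\log Y$, and the second satisfies
$$
2|\beta'|XZ=\big(|\beta'|Z^{1/2}\big)\big(2XZ^{1/2}\big)\le\big(|\beta'|^{4/3}+Z^2\big)(X^2+Z)\le\big(|\beta'|^{4/3}+Z^2\big)Y .
$$
This proves (5).

Divide (5) by $Y\log Y$ and integrate. By (b), $\int_0^{T^*}Z^2\,dt\le\frac12\|u_0\|_2^2$. So, for $t_0\le t<T^*$,
$$
\log\log Y(t)\le\log\log Y(t_0)+C\|u_0\|_2^2+C\int_{t_0}^{t}\Big(\|u\cdot\beta\|_{\dot H^{3/2}}^2+|\beta'|^{4/3}\Big)\,ds .
$$
Since $Y\ge\|\nabla u\|_2$, the left side tends to infinity as $t\uparrow T^*$, by (c). Since $\beta'\in L^{4/3}(t_0,T^*)$, it follows that
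$$
\int_{t_0}^{T^*}\|u\cdot\beta\|_{\dot H^{3/2}}^2\,dt=\infty .
$$
This proves the Theorem. ∎

**Remark.** The planar div–curl identity and $\operatorname{div}u=0$ give
$$
X^2=\|\beta\cdot\operatorname{curl}u\|_2^2+\|(\beta\cdot\nabla)w\|_2^2+\|\nabla_hw\|_2^2 .
$$
The first two terms form the energy used in [LZ]. Adding the third makes the associated test field equal to $-(\Delta-(\beta\cdot\nabla)^2)u$, which is divergence free. This is why the pressure disappears.
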